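\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\weyl}{\mathbb{W}}
\newcommand{\cw}{\overline{\mathbb{W}}}
\newcommand{\1}{{\bf 1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}

\title{Optimal first order schemes for radial Dunkl processes\\ with arbitrary positive multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the strong approximation of radial Dunkl processes with drift, for any reduced root system. Ngo and Taguchi proved that the semi-implicit Euler--Maruyama scheme has order one in the $L^p$-sup norm when the multiplicity is at least $33/2$ and $p$ is small in comparison with it. We show that the same step, taken on an adaptive grid with at most $n$ intervals, has error $O(1/n)$ for every positive multiplicity, every finite $p$ and every starting point. Collisions are allowed. An explicit scheme with values in the closed Weyl chamber has the same order. If the drift is evaluated at a randomized point, it only needs to be Lipschitz in space and $1/2$-H\"older in time. No method based on $n$ values of the Brownian motion has a better order, and we determine the exact asymptotic constant of the minimal mean square error at the final time.
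\end{abstract}

\section{Introduction}

The subject of this paper is the strong approximation of the equation
\begin{align}\label{SDE}
\rd X(t)=\rd B(t)+\sum_{\alpha\in R_+}\frac{k(\alpha)}{\ip{\alpha}{X(t)}}\alpha\rd t+b(t,X(t))\rd t,
\qquad X(0)=x(0)\in\cw .
\end{align}
Here $B$ is a Brownian motion in $\real^d$, $R_+$ is a positive root system with Weyl chamber $\weyl$, and $k$ is a multiplicity function with $k_*:=\min_\alpha k(\alpha)>0$. For $b=0$ the solution is the radial Dunkl process \cite{RV,De}. Particular root systems give Bessel processes, Dyson's Brownian motions and square roots of Wishart eigenvalue processes. When $k_*<1/2$, the process reaches the walls of $\weyl$, where its drift is infinite.

In dimension one, first order convergence of the drift-implicit Euler scheme goes back to \cite{Al,NeSz}. Particle systems were treated in \cite{NT20}. For general root systems, Ngo and Taguchi \cite{NT} studied uniform grids and $x(0)\in\weyl$. They proved that the semi-implicit scheme has order $1/2$ in the $L^p$-sup norm if $k_*\ge 7/2$, $p<(k_*-1/2)/3$, and $b$ is bounded, Lipschitz in space and $1/2$-H\"older in time \cite[Theorem 4.2]{NT}. They obtained order one if
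\begin{align}\label{NTcond}
k_*\ge 33/2,\qquad p<(k_*-1/2)/4,\qquad b\in C^{1,2}_b
\end{align}
\cite[Theorem 4.3]{NT}. Their truncated scheme is easier to compute. It has order $1/2$ for $k_*>13/2$ and a bounded range of $p$, and it may leave the chamber. Multiplicative noise and further inverse moment bounds are considered in \cite{DNT,DN}.

On uniform grids some restriction on $k$ and $p$ is unavoidable; see \cite{HJ,LQZ} and Remark \ref{Rem_unif}. It is therefore natural to shorten the steps near the singularity, as was done for discontinuous drifts in \cite{NSS,Ya}. The closest result of this kind that we know is one-dimensional. For the Cox--Ingersoll--Ross process with Feller index $k+1/2$, Li, Qiao and Zhang \cite{LQZ} construct an adaptive scheme that takes $n$ steps on average and has $L^1$-error $O(1/n)$ at the final time. They also treat Feller indices up to $1/2$, which do not arise from \eqref{SDE}.

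Our aim is to remove the restrictions in \eqref{NTcond} and to show that the resulting order is optimal. The following holds for every root system, every $k>0$ and every $x(0)\in\cw$.
\begin{itemize}
\item[(i)] On an explicitly given adaptive grid, which never has more than $n$ steps, the semi-implicit scheme has error $O(1/n)$ in the $L^p$-sup norm for all $p<\infty$. So does an explicit scheme with values in $\cw$. With a randomized evaluation of $b$, the regularity assumed in \cite{NT} for order $1/2$ is enough, and $b$ may be unbounded (Theorem \ref{main_1}).
\item[(ii)] Every method that uses $n$ values of $B$ on average has an error of at least $c/n$ with probability at least $c$ (Theorem \ref{main_2}).
\item[(iii)] The minimal $L^2$-error at the final time, multiplied by $n$, converges to a constant that we identify (Theorem \ref{main_3}).
\end{itemize}
For scalar equations, lower bounds like (ii) are due to Hefter, Herzwurm and M\"uller-Gronbach \cite{HHM}. The constants in (iii) were found by M\"uller-Gronbach \cite{MG} for scalar equations with smooth coefficients.

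The main difficulty in (i) is that a wall damps only the component of the error normal to it. We handle this by measuring the distance from the error to the convex hull of an orbit of the Weyl group. The idea is modelled on the convex sets used by Dupuis and Ishii \cite{DI} for the Skorokhod problem. It reduces the error analysis to one scalar recursion for each root, and inverse moments are then needed only to count the steps. It also shows that $X$ is a Lipschitz function of $B$ in the supremum norm, which is the basis of (ii) and (iii). The randomized evaluation of the drift is taken from Kruse and Wu \cite{KW}.

Section \ref{Sec_2} collects facts on root systems and radial Dunkl processes. Section \ref{Sec_3} contains the stability estimate and its consequences for \eqref{SDE}. The schemes and the main results are stated and proved in Section \ref{Sec_4}.

\subsection*{Notations}
We write $|\cdot|$ for the Euclidean norm of a vector, the Frobenius norm of a matrix, the length of an interval and the variation of a measure. We work on the time interval $[0,1]$; any other horizon is reduced to this one by Brownian scaling. The space of continuous paths $w:[0,1]\to\real^d$ with $w(0)=0$ is denoted by $\mathcal C$, and $\|\cdot\|$ is the supremum norm. Constants $C,c>0$ may change from line to line and never depend on $n$. We do not track their dependence on the root system or on $k$.

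\section{Radial Dunkl processes and examples}\label{Sec_2}

\subsection{Root systems and Weyl chamber}

Let $R\subset\real^d$ be a non-empty reduced root system with positive system $R_+$; see \cite{Hu}. Equation \eqref{SDE} does not change when roots are rescaled, so we assume $|\alpha|=1$ for all $\alpha\in R$. The reflections $\sigma_\alpha x=x-2\ip{\alpha}{x}\alpha$ generate the finite group $W$, and $k:R\to(0,\infty)$ is $W$-invariant. The chamber is $\weyl=\{x:\ip{\alpha}{x}>0\text{ for all }\alpha\in R_+\}$. Sums, products and extrema over $\alpha$ run over $R_+$. We put
\[
\bar k:=\sum_\alpha k(\alpha),\qquad
f(x):=\sum_\alpha\frac{k(\alpha)}{\ip{\alpha}{x}}\alpha,\qquad
\rho(x):=1\wedge\min_\alpha\ip{\alpha}{x}.
\]
The function $\rho$ is $1$-Lipschitz. Since $f$ is the gradient of a concave function on $\weyl$,
\begin{align}\label{mono}
\ip{x-y}{f(x)-f(y)}\le0,\qquad x,y\in\weyl .
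\end{align}
Each orbit $Wx$ meets $\cw$ in exactly one point \cite[Section 1.12]{Hu}, which we call $\pi(x)$. We fix $v_0\in\weyl$ with $\min_\alpha\ip{\alpha}{v_0}=1$.

\begin{Lem}\label{Lem_fold}
Let $x\in\real^d$ and $y\in\cw$. Then $|\pi(x)-y|\le|x-y|$. Moreover $\pi(x)=x+\sum_\alpha c_\alpha\alpha$, where $c_\alpha\ge0$, and $c_\alpha=0$ whenever $\ip{\alpha}{y}\ge|x-y|$. The map $\pi$ is $1$-Lipschitz.
\end{Lem}
\begin{proof}
Start with $u=x$. As long as $\ip{\alpha}{u}<0$ for some $\alpha\in R_+$, replace $u$ by $\sigma_\alpha u=u+2|\ip{\alpha}{u}|\alpha$. Each replacement increases $\ip{v_0}{u}$ and the orbit is finite, so the procedure ends at $\pi(x)$. The distance to $y$ never increases, because $|\sigma_\alpha u-y|^2-|u-y|^2=4\ip{\alpha}{u}\ip{\alpha}{y}\le0$. A root is used only if $\ip{\alpha}{y}<\ip{\alpha}{y-u}\le|x-y|$. Finally, if $\pi(x')=\sigma x'$ with $\sigma\in W$, then $|\pi(x)-\pi(x')|=|\pi(\sigma x)-\sigma x'|\le|x-x'|$.
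\end{proof}

\begin{Lem}\label{Lem_hull}
Let $\eta\ge0$, and let $\Pi_\eta$ be the nearest point projection onto the convex hull of $\eta Wv_0$. For $x\in\real^d$ and $\alpha\in R$,
\[
\ip{\alpha}{x-\Pi_\eta x}>0\quad\Longrightarrow\quad\ip{\alpha}{x}>\eta .
\]
\end{Lem}
\begin{proof}
Put $u=x-\Pi_\eta x$. The point $\Pi_\eta x$ maximizes $\ip{u}{\cdot}$ on the hull. It is therefore a convex combination of maximizers $v\in\eta Wv_0$. For such a $v$ we have $0\le\ip{u}{v-\sigma_\alpha v}=2\ip{\alpha}{u}\ip{\alpha}{v}$, so $\ip{\alpha}{v}\ge0$. Since $W$ permutes $R$, we also have $|\ip{\alpha}{v}|\ge\eta$. Hence $\ip{\alpha}{\Pi_\eta x}\ge\eta$, and adding $\ip{\alpha}{u}>0$ gives the claim.
\end{proof}

\subsection{Radial Dunkl processes}

We use two known results about the case $b=0$.

\begin{Thm}[\cite{De,RV,ADH}]\label{Thm_known}
Let $b=0$ and $k>0$. For every $x(0)\in\cw$, equation \eqref{SDE} has a unique strong solution $X^0$ with values in $\cw$. It is a Markov process, and its transition density satisfies
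\begin{align}\label{heat}
p_t(x,y)\le\frac{C}{t^{d/2}}\exp\Big(-\frac{c|x-y|^2}{t}\Big)
\prod_\alpha\Big(\frac{\ip{\alpha}{y}}{\ip{\alpha}{y}+\sqrt t}\Big)^{2k(\alpha)},
\qquad x,y\in\cw,\ t>0 .
\end{align}
\end{Thm}

Existence, uniqueness and the identification with the radial Dunkl process are proved in \cite{De}. By \cite{RV}, $p_t(x,y)=\sum_{\sigma\in W}\mathsf h_{t/2}(x,\sigma y)\varpi(y)$, where $\mathsf h$ is the Dunkl heat kernel and $\varpi(y)=\prod_\alpha|\ip{\alpha}{y}|^{2k(\alpha)}$. By \cite[Sections 3 and 4]{ADH},
\[
\mathsf h_t(x,y)\le Ct^{-d/2}\prod_\alpha\big(|\ip{\alpha}{y}|+\sqrt t\big)^{-2k(\alpha)}\exp\Big(-\frac ct\min_{\sigma\in W}|x-\sigma y|^2\Big).
\]
These two formulas and Lemma \ref{Lem_fold} give \eqref{heat}.

\subsection{Examples}

For $R=\{\pm1\}$, $X^0$ is a Bessel process of dimension $2k+1$, and $\pi(x)=|x|$. For type $A_{d-1}$, it is Dyson's Brownian motion with $\beta=2k$. Here $\rho(x)=1\wedge\min_i(x_i-x_{i+1})/\sqrt2$, and $\pi$ sorts the coordinates in decreasing order. For type $B_d$, the squared coordinates of $X^0$ form a Wishart eigenvalue process, and $\pi$ sorts the absolute values of the coordinates.

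\section{Radial Dunkl processes with drift}\label{Sec_3}

From now on, $b:[0,1]\times\cw\to\real^d$ satisfies
\begin{align}\tag{H}\label{H}
|b(t,x)-b(s,y)|\le K\big(|t-s|^{1/2}+|x-y|\big).
\end{align}
We extend it by $b(t,x):=b(t,\pi(x))$, so that \eqref{H} holds on $[0,1]\times\real^d$.

\subsection{Stability, existence and uniqueness}

A \emph{solution driven by} $w\in\mathcal C$ is a continuous path $x:[0,1]\to\cw$, starting at the given point $x(0)$, such that $1/\rho(x)$ is integrable and
\[
x(t)=x(0)+w(t)+\int_0^t\{f(x(s))+b(s,x(s))\}\rd s .
\]
The next lemma allows the denominators in $f$ to be perturbed independently of each other. Its constant does not depend on the distance to the walls.

\begin{Lem}\label{Lem_stab}
Let $x$ be a solution driven by $w$, and let $t_1\le1$ and $\eta\ge0$. Suppose that on $[0,t_1]$
\[
y(t)=x(0)+w(t)+\zeta(t)+\int_0^t\Big\{\sum_\alpha\frac{k(\alpha)}{y_\alpha(s)}\alpha+g(s)\Big\}\rd s ,
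\]
where $\zeta$ is continuous, $y_\alpha>0$ a.e., and $1/y_\alpha$ and $g$ are integrable. If
\begin{align}\label{pert}
|\zeta(t)|\le\eta,\qquad\max_\alpha|y_\alpha(t)-\ip{\alpha}{y(t)}|\le\eta,\qquad|g(t)-b(t,y(t))|\le\eta
\end{align}
for a.e.\ $t\le t_1$, then $\sup_{t\le t_1}|x(t)-y(t)|\le C\eta$. The constant $C$ depends only on $R$ and $K$.
\end{Lem}
\begin{proof}
The path $e:=x-y+\zeta$ is absolutely continuous and starts at $0$. Put $u:=e-\Pi_{2\eta}e$. Half the squared distance to a closed convex set is $C^1$, and its gradient at $e$ is $u$. Hence, a.e.,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|u|^2
=\sum_\alpha k(\alpha)\ip{\alpha}{u}\Big(\frac1{\ip{\alpha}{x}}-\frac1{y_\alpha}\Big)+\ip{u}{b(t,x)-g}.
\]
If $\ip{\alpha}{u}>0$, then $\ip{\alpha}{e}>2\eta$ by Lemma \ref{Lem_hull}, and so $\ip{\alpha}{x}>y_\alpha$ by \eqref{pert}. If $\ip{\alpha}{u}<0$, the same lemma applied to $-\alpha$ gives $\ip{\alpha}{x}<y_\alpha$. Thus every term of the sum is non-positive. Since $|x-y|\le|u|+(2|v_0|+1)\eta$, the last term is at most $K|u|^2+C\eta|u|$. Gronwall's inequality gives $|u|\le C\eta$.
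\end{proof}

\begin{Thm}\label{Thm_Gamma}
There is a map $\Gamma:\mathcal C\to C([0,1];\cw)$ with
\begin{align}\label{Lip}
\sup_{s\le t}|\Gamma(w)(s)-\Gamma(w')(s)|\le C\sup_{s\le t}|w(s)-w'(s)|,\qquad t\le1,
\end{align}
such that any solution driven by $w$ equals $\Gamma(w)$. The process $X=\Gamma(B)$ is the unique strong solution of \eqref{SDE}. In particular, $\|X\|$ has moments of all orders.
\end{Thm}
\begin{proof}
Let $\mathcal C_*$ be the set of paths that drive a solution. Lemma \ref{Lem_stab} with $\zeta=w'-w$ gives uniqueness and \eqref{Lip} on $\mathcal C_*$. For $b=0$, comparison with one fixed solution shows that $|X^0(t)|\le C(1+\sup_{s\le t}|B(s)|)$. Put
\[
L:=\int_0^1\ip{b(s,X^0(s))}{\mathrm dB(s)}-\frac12\int_0^1|b(s,X^0(s))|^2\rd s .
\]
By Bene\v s' linear growth criterion \cite[Corollary 3.5.16]{KS}, $\mathrm d\mathbb Q=\exp(L)\rd\p$ is a probability measure. Under $\mathbb Q$, the process $\widetilde B=B-\int_0^\cdot b(s,X^0(s))\rd s$ is a Brownian motion, and $X^0$ is a solution with drift $b$ driven by $\widetilde B$. Hence $\mathcal C_*$ is dense in $\mathcal C$, and the solution map extends by continuity to a map $\Gamma$ satisfying \eqref{Lip}. The set $\mathcal C_*=\{w:\Gamma(w)\text{ is a solution driven by }w\}$ is Borel and has Wiener measure one. Finally, $\Gamma(B)$ is adapted by \eqref{Lip}.
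\end{proof}

\subsection{Inverse moments}

For the rest of the paper we fix an exponent $a$ with
\begin{align}\label{a}
1<a<2\wedge(1+2k_*).
\end{align}

\begin{Lem}\label{Lem_inv}
The random variable $\int_0^1\rho(X(t))^{-a}\rd t$ has moments of all orders.
\end{Lem}
\begin{proof}
In the product in \eqref{heat} keep only the factor of one root $\alpha$, and integrate over the directions orthogonal to $\alpha$. Since $a<1+2k(\alpha)$,
\[
\e\big[\ip{\alpha}{X^0(t)}^{-a}\big]\le t^{-a/2}+\frac C{\sqrt t}\int_0^{\sqrt t}u^{-a}\Big(\frac u{\sqrt t}\Big)^{2k(\alpha)}\rd u\le Ct^{-a/2},
\]
uniformly in $x(0)$. Let $A(t):=\int_0^t\rho(X^0(s))^{-a}\rd s$. Since $a<2$, there is $t>0$ with $\e[A(t)]\le1/2$ for all $x(0)$. Khas'minskii's lemma gives $\e[\exp A(t)]\le2$ for all $x(0)$, and the Markov property gives $\e[\exp A(1)]\le C$.

Under the measure $\mathbb Q$ above, $X^0$ has the law of $X$. Therefore $L=\int_0^1\ip{b}{\mathrm d\widetilde B}+\frac12\int_0^1|b|^2\rd s$ has all $\mathbb Q$-moments. So does $(A(1)-L)^+$, because $\e_{\mathbb Q}[\exp(A(1)-L)]=\e[\exp A(1)]$. Hence $A(1)$ has all $\mathbb Q$-moments.
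\end{proof}

\subsection{Derivative with respect to the driving path}

This subsection is needed only for Theorem \ref{main_3}. A Lipschitz map from a separable Banach space to $\real^d$ is G\^ateaux differentiable almost everywhere for every non-degenerate Gaussian measure \cite{Ph}. We apply this to $w\mapsto\Gamma(w)(1)$. By \eqref{Lip} and the Riesz representation theorem, there is a random matrix-valued measure $\mu$ on $(0,1)$ such that, almost surely,
\begin{align}\label{mu}
\lim_{\varepsilon\to0}\frac{\Gamma(B+\varepsilon\psi)(1)-X(1)}{\varepsilon}=\int\mu(\mathrm dt)\psi(t),
\qquad|\mu|((0,1))\le C,
\end{align}
for all $\psi\in\mathcal C$ with $\psi(1)=0$. The open set $O:=\{t\in(0,1):X(t)\in\weyl\}$ has full Lebesgue measure.

\begin{Lem}\label{Lem_G}
Almost surely, the restriction of $\mu$ to $O$ has a density $G$, and $|G(t)|\le C\rho(X(t))^{-2}$.
\end{Lem}
\begin{proof}
By the Cameron--Martin theorem, almost surely $B+\varepsilon\psi\in\mathcal C_*$ for all rational $\varepsilon>0$ and all piecewise linear $\psi\in\mathcal C$ with rational nodes and values. Take such a $\psi$ with compact support in $O$, and take $\varepsilon$ so small that $\varepsilon|\psi|\le\rho(X)/2$. Put $e:=\Gamma(B+\varepsilon\psi)-X-\varepsilon\psi$. By \eqref{mono} and \eqref{H}, a.e.,
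\[
\ip{e}{\dot e}\le|e|\,|f(X+\varepsilon\psi)-f(X)|+K|e|(|e|+\varepsilon|\psi|)\le K|e|^2+C\varepsilon|e|\,|\psi|\,\rho(X)^{-2}.
\]
Gronwall's inequality and \eqref{mu} give $|\int\mu(\mathrm dt)\psi(t)|\le C\int|\psi|\rho(X)^{-2}\rd t$. By approximation this holds for all continuous $\psi$ with compact support in $O$, and the claim follows.
\end{proof}

We set $G=0$ outside $O$ and define
\[
\Theta:=\int_0^1|G(t)|^{2/3}\rd t .
\]
By \eqref{mu}, $\Theta$ is bounded by a deterministic constant. If $X$ stays in $\weyl$ and $b$ is $C^1$, variation of constants gives $G(t)=J(1,t)\nabla(f+b)(t,X(t))$. Here $J$ is the fundamental matrix of the linear equation $\dot u=\nabla(f+b)(t,X(t))u$.

\section{Numerical schemes for radial Dunkl processes}\label{Sec_4}

\subsection{Semi-implicit and explicit schemes on an adaptive grid}

Let $x\in\cw$, $v\in\real^d$ and $h>0$. The \emph{semi-implicit step} $\Phi_1(x,v,h)$ of \cite{NT} is the solution $x'\in\weyl$ of
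\[
x'=x+v+hf(x').
\]
It exists and is unique, being the minimizer of the strictly convex function $\frac12|x'-x-v|^2-h\sum_\alpha k(\alpha)\log\ip{\alpha}{x'}$. The \emph{explicit step} is
\[
\Phi_0(x,v,h):=\pi\Big(x+v+h\sum_\alpha\frac{k(\alpha)}{\ip{\alpha}{x}\vee\sqrt h}\,\alpha\Big).
\]
It combines the truncated drift of \cite{NT} with a reflection, as in the symmetrized Euler scheme \cite{BBD}. We use only the following properties of the two steps.

\begin{Lem}\label{Lem_step}
Let $\theta\in\{0,1\}$, $x'=\Phi_\theta(x,v,h)$ and $D:=|v|+(1+\bar k)\sqrt h$. There are numbers $\hat y_\alpha>0$ such that
\[
x'=x+v+h\sum_\alpha\frac{k(\alpha)}{\hat y_\alpha}\alpha,\qquad|x'-x|\le D,\qquad|\hat y_\alpha-\ip{\alpha}{x}|\le D .
\]
If $D\le\rho(x)$, then $\hat y_\alpha=\ip{\alpha}{x+\theta(x'-x)}$.
\end{Lem}
\begin{proof}
For $\theta=1$ take $\hat y_\alpha=\ip{\alpha}{x'}$. Since $\ip{x'-x}{f(x')}\le\bar k$, we have $|x'-x|^2\le|x'-x||v|+\bar kh$. Hence $|x'-x|\le D$.

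For $\theta=0$, the argument of $\pi$ lies within distance $D$ of $x$. Apply Lemma \ref{Lem_fold} to it, and define $\hat y_\alpha$ by
\[
\frac1{\hat y_\alpha}=\frac1{\ip{\alpha}{x}\vee\sqrt h}+\frac{c_\alpha}{hk(\alpha)} .
\]
If $\ip{\alpha}{x}\ge D$, then $c_\alpha=0$ and $\hat y_\alpha=\ip{\alpha}{x}$. Otherwise both $\hat y_\alpha$ and $\ip{\alpha}{x}$ lie in $[0,D]$.
\end{proof}

Fix $\theta\in\{0,1\}$ and $n\ge1$, and let $a$ satisfy \eqref{a}. Let $U_0,U_1,\dots$ be $[0,1]$-valued random variables, specified in the theorem below. Starting from $\tau_0=0$ and $Y_0=x(0)$, and as long as $\tau_\ell<1$, we set
\begin{gather}
\delta_\ell:=1\wedge\frac n{(n-\ell)^2},\qquad
\rho_\ell:=\rho(Y_\ell)\vee\delta_\ell,\qquad
h_\ell:=(1-\tau_\ell)\wedge(\delta_\ell\rho_\ell^a),\qquad
\tau_{\ell+1}:=\tau_\ell+h_\ell,\label{grid}\\
\beta_\ell(t):=B(t)-B(\tau_\ell),\qquad\Delta B_\ell:=\beta_\ell(\tau_{\ell+1}),\qquad
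b_\ell:=b\big(\tau_\ell+U_\ell h_\ell,\ Y_\ell+\beta_\ell(\tau_\ell+U_\ell h_\ell)\big),\notag\\
Y_{\ell+1}:=\Phi_\theta(Y_\ell,\ \Delta B_\ell+h_\ell b_\ell,\ h_\ell)\in\cw .\notag
\end{gather}
For $\theta=1$ and $U_\ell=0$ this is the scheme of \cite{NT} on the grid $(\tau_\ell)$. The factor $\rho_\ell^a$ refines the grid near the walls; the rule of \cite{LQZ} corresponds to the borderline exponent $a=1$. The sequence $\delta_\ell$ increases from $1/n$ as the budget of steps is used up. A step with $\delta_\ell=1$ reaches time $1$, and $\delta_{n-1}=1$. Hence the number of steps always satisfies
\[
N:=\min\{\ell:\tau_\ell=1\}\le n .
\]
Between grid points we put
\[
Y(t):=Y_\ell+\beta_\ell(t)+\frac{t-\tau_\ell}{h_\ell}(Y_{\ell+1}-Y_\ell-\Delta B_\ell),\qquad t\in[\tau_\ell,\tau_{\ell+1}].
\]

\begin{Thm}\label{main_1}
Let $k>0$, $x(0)\in\cw$ and $\theta\in\{0,1\}$, and let $b$ satisfy \eqref{H}. Assume one of the following.
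\begin{itemize}
\item[(a)] $U_\ell=0$ for all $\ell$, $b$ is $K$-Lipschitz in time, and $b(t,\cdot)$ has a $K$-Lipschitz derivative in $\weyl$.
\item[(b)] The $U_\ell$ are uniformly distributed, independent of each other and independent of $B$.
\end{itemize}
Then for every $p\in[1,\infty)$ there is $C_p$ such that, for all $n\ge1$,
\[
\e\Big[\max_{\ell\le N}|X(\tau_\ell)-Y_\ell|^p\Big]^{1/p}\le\e\Big[\sup_{0\le t\le1}|X(t)-Y(t)|^p\Big]^{1/p}\le\frac{C_p}n .
\]
\end{Thm}

Case (a) includes $b=0$ and every $b\in C_b^{1,2}$. The scheme uses at most $n$ values of $B$ in case (a), and at most $2n$ in case (b). For $\theta=0$ no equation has to be solved, and the total work is $O(n)$. With $n$ further values of $B$ one obtains the points $\pi(Y(j/n))\in\cw$. By Lemma \ref{Lem_fold} they satisfy the same bound on the uniform grid, which is the error criterion of \cite{NT}.

Since $\|X\|$ has all moments, H\"older's inequality gives the following consequence. It covers Wishart eigenvalue processes and, with $b$ linear, Cox--Ingersoll--Ross processes of Feller index greater than $1/2$.

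\begin{Cor}
In the setting of Theorem \ref{main_1}, $\e[\sup_{t\le1}|X_i(t)^2-Y_i(t)^2|^p]^{1/p}\le C_p/n$ for every coordinate $i$ and every $p\in[1,\infty)$.
\end{Cor}

\subsection{Optimality}

A \emph{method} evaluates $B$ at finitely many times $s_1,\dots,s_M\in[0,1]$ and returns a vector $\widehat X$. Each time $s_j$, the decision to stop and the output are measurable functions of the values observed so far and of an auxiliary random variable independent of $B$. The times need not increase.

\begin{Thm}\label{main_2}
Let $k>0$ and $x(0)\in\cw$, and let $b$ satisfy \eqref{H}. There is $c>0$ such that, for every $n\ge1$ and every method with $\e[M]\le n$,
\[
\p\big(|X(1)-\widehat X|\ge c/n\big)\ge c .
\]
\end{Thm}

Thus the order in Theorem \ref{main_1} is optimal for each equation and each $p$. For $p=2$ we can also identify the best constant. Let $\mathcal E_n$ be the infimum of $\e[|X(1)-\widehat X|^2]^{1/2}$ over methods with $M\le n$, and let $\overline{\mathcal E}_n$ be the infimum over methods with $\e[M]\le n$.

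\begin{Thm}\label{main_3}
Under the assumptions of Theorem \ref{main_2},
\[
\lim_{n\to\infty}n\,\mathcal E_n=\Big(\frac{\e[\Theta^3]}{12}\Big)^{1/2},\qquad
\lim_{n\to\infty}n\,\overline{\mathcal E}_n=\Big(\frac{\e[\Theta]^3}{12}\Big)^{1/2}.
\]
Both limits are positive and finite.
\end{Thm}

The methods that approach these constants in our proof use conditional expectations. We do not claim that the schemes of Theorem \ref{main_1} attain them.

\begin{Rem}\label{Rem_unif}
Theorem \ref{main_1} has no analogue on uniform grids, however large $k$ is. Take $R=\{\pm1\}$, $b=0$ and $h=1/n\le1/2$. Let $\chi(x)$ be the least $L^p$-error for approximating $X(1)$ by a function of $B(1)$ when $x(0)=x$. It is positive by Theorem \ref{main_2} and $1$-Lipschitz by \eqref{mono}. Let $\widehat X$ be a function of $B(h),B(2h),\dots,B(1)$. Conditioning on $B$ up to time $1-h$ and scaling give
\[
\e[|X(1)-\widehat X|^p]\ge h^{p/2}\,\e\big[\chi(X(1-h)/\sqrt h)^p\big]\ge ch^{p/2}\,\p(X(1-h)\le\sqrt h)\ge ch^{p/2+k+1/2}.
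\]
The last step uses that the Bessel density is of order $y^{2k}$ near $y=0$. So order one is impossible for $p>2k+1$.
\end{Rem}

\subsection{Proof of main results}

\subsubsection*{Proof of Theorem \ref{main_1}}

We call a random variable depending on $n$ \emph{tame} if, for each $p<\infty$, its $L^p$-norm is bounded in $n$. Sums, products and positive powers of non-negative tame variables are tame.

Fix $\kappa\in(1/a,1)$ and put $\gamma:=1/(1+a\kappa)\in(1/3,1/2)$. A step $\ell<N$ is \emph{regular} if $\rho(Y_\ell)\ge\delta_\ell^\kappa$. In that case $\rho_\ell=\rho(Y_\ell)$; otherwise $\rho_\ell\le\delta_\ell^\kappa$. We have $h_\ell\le\delta_\ell\rho_\ell^a$, $\delta_\ell\le\rho_\ell\le1$ and $a\gamma<1<(1+a)\gamma$. These give
\begin{align}
&h_\ell\le\delta_\ell\rho_\ell\le\rho_\ell^2,\qquad h_\ell^\gamma\le\rho_\ell,\qquad
h_\ell^{3\gamma}\le\delta_\ell\rho_\ell^{3(1+a)\gamma-1}\le\delta_\ell\rho_\ell^2&&\text{on all steps},\label{all}\\
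&\delta_\ell\vee h_\ell^\gamma\le\delta_\ell^{1-\kappa}\rho_\ell&&\text{on regular steps},\label{reg}\\
&h_\ell^\gamma\le\delta_\ell&&\text{on the other steps}.\label{nonreg}
\end{align}
Let $D_\ell$ and $\hat y_{\ell,\alpha}$ be the quantities of Lemma \ref{Lem_step} for step $\ell$. On this step,
\begin{align}\label{dY}
\rd Y(t)=\rd B(t)+\Big\{\sum_\alpha\frac{k(\alpha)}{\hat y_{\ell,\alpha}}\alpha+b_\ell\Big\}\rd t .
\end{align}
We begin with a rough bound on
\[
\omega_\ell:=D_\ell+\sup_{\tau_\ell\le t\le\tau_{\ell+1}}\Big\{|\beta_\ell(t)|+|Y(t)-Y_\ell|+\max_\alpha|\hat y_{\ell,\alpha}-\ip{\alpha}{Y(t)}|+|b_\ell-b(t,Y(t))|\Big\}.
\]

\begin{Lem}\label{Lem_rough}
The variable $\max_{\ell<N}\omega_\ell/h_\ell^\gamma$ is tame.
\end{Lem}
\begin{proof}
Let $H$ be one plus the $\gamma$-H\"older seminorm of $B$ on $[0,1]$. It has all moments. Lemma \ref{Lem_step} and \eqref{H} give
\[
\omega_\ell\le C(Hh_\ell^\gamma+h_\ell|b_\ell|)\le C(Hh_\ell^\gamma+h_\ell|Y_\ell|).
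\]
Apply Lemma \ref{Lem_stab} to \eqref{dY} on $[0,\tau_{\ell+1}]$, with $\zeta=0$. This gives
\[
|Y_{\ell+1}|\le\|X\|+C\max_{j\le\ell}\omega_j\le\|X\|+CH+C\sum_{j\le\ell}h_j|Y_j| .
\]
Since $\sum_jh_j=1$, the discrete Gronwall inequality yields $\max_\ell|Y_\ell|\le C(\|X\|+H)$. Insert this in the first display.
\end{proof}

By \eqref{nonreg}, this bound is good enough on the non-regular steps. On the regular steps we collect the quadrature errors in damped correctors. For $y>0$ let $\varphi_y(u):=u/y^2-u^2/y^3$, so that
\begin{align}\label{Taylor}
\frac1{y+u}=\frac1y-\varphi_y(u)-\frac{u^3}{y^3(y+u)} .
\end{align}
We define absolutely continuous processes $z_\alpha$, $\alpha\in R_+$, with values in $\real$, and $z_0$ with values in $\real^d$. They start at $0$ and are constant on non-regular steps. On a regular step $\ell$, with $y=\ip{\alpha}{Y_\ell}$, they satisfy
\begin{align*}
\dot z_\alpha(t)&=-\frac{z_\alpha(\tau_\ell)}{y^2}+\varphi_y\big(\ip{\alpha}{\beta_\ell(t)}\big)-\varphi_y\big(\theta\ip{\alpha}{\Delta B_\ell}\big),\\
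\dot z_0(t)&=-z_0(\tau_\ell)+b_\ell-b(t,Y_\ell+\beta_\ell(t)).
\end{align*}

\begin{Lem}\label{Lem_corr}
The variable $\max_{\ell<N}\big(|z_0(\tau_\ell)|+\sum_\alpha|z_\alpha(\tau_\ell)|\big)/\delta_\ell$ is tame.
\end{Lem}
\begin{proof}
For $N\le\ell\le n$ put $\tau_\ell=1$, $h_\ell=0$ and $\rho_\ell=1$. The deterministic numbers $\delta_\ell$ are given by \eqref{grid} for all $\ell<n$, and we put $\delta_n=1$. Let $\mathscr G_\ell$ be generated by $U_0,\dots,U_{\ell-1}$, $\tau_\ell$ and $B(\cdot\wedge\tau_\ell)$, and write $\e_\ell=\e[\,\cdot\,|\mathscr G_\ell]$. The length $h_\ell$ and the event that step $\ell$ is regular are $\mathscr G_\ell$-measurable. Given $\mathscr G_\ell$, the process $\beta_\ell(\tau_\ell+\cdot)$ is a Brownian motion independent of $U_\ell$.

Let $Z_\ell$ be $z_\alpha(\tau_\ell)$ or a coordinate of $z_0(\tau_\ell)$, and put $r_\ell:=h_\ell/\rho_\ell$. We claim that
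\begin{align}\label{rec}
Z_{\ell+1}=(1-m_\ell)Z_\ell+\xi_\ell,\qquad|\e_\ell[\xi_\ell]|\le Cm_\ell r_\ell,\qquad\e_\ell[|\xi_\ell|^q]\le C_qm_\ell r_\ell^q\quad(q\ge2),
\end{align}
where $m_\ell$ is $\mathscr G_\ell$-measurable and $0\le m_\ell\le h_\ell/\rho_\ell^2\le1$. Outside the regular steps take $m_\ell=\xi_\ell=0$. Now let step $\ell$ be regular.

For $z_\alpha$ we have $m_\ell=h_\ell/y^2$, with $y\ge\rho_\ell$. The linear terms of $\varphi_y$ have mean zero, so $|\e_\ell[\xi_\ell]|=h_\ell^2/(2y^3)\le m_\ell r_\ell$. Moreover,
\[
\e_\ell[|\xi_\ell|^q]^{1/q}\le C_q\big(h_\ell^{3/2}y^{-2}+h_\ell^2y^{-3}\big)\le C_q\sqrt{m_\ell}\,r_\ell .
\]
This proves \eqref{rec} for $z_\alpha$.

For $z_0$ we have $m_\ell=h_\ell$, and \eqref{H} gives $\e_\ell[|\xi_\ell|^q]\le C_qh_\ell^{3q/2}\le C_qm_\ell r_\ell^q$. In case (b), averaging over $U_\ell$ shows that $\e_\ell[\xi_\ell]=0$. In case (a), for $t\in[\tau_\ell,\tau_{\ell+1}]$ and $u\in\real^d$,
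\[
|b(t,Y_\ell+u)-b(\tau_\ell,Y_\ell)-\nabla b(\tau_\ell,Y_\ell)u|\le C\big(h_\ell+|u|^2/\rho_\ell\big).
\]
For $|u|<\rho_\ell$ this is Taylor's formula in $\weyl$, and for $|u|\ge\rho_\ell$ it follows from the Lipschitz bound. Hence $|\e_\ell[\xi_\ell]|\le Ch_\ell^2/\rho_\ell$, and \eqref{rec} is proved.

Let $q\ge2/(a-1)$ be an even integer. We use the inequality $(u+\xi)^q\le u^q+qu^{q-1}\xi+C_q(u^{q-2}\xi^2+\xi^q)$, then \eqref{rec}, and then Young's inequality:
\[
\e_\ell[Z_{\ell+1}^q]\le(1-m_\ell)Z_\ell^q+C_qm_\ell\big(|Z_\ell|^{q-1}r_\ell+Z_\ell^{q-2}r_\ell^2+r_\ell^q\big)\le Z_\ell^q+C_q'm_\ell r_\ell^q .
\]
By the choice of $q$,
\[
m_\ell r_\ell^q\le h_\ell\delta_\ell^q\rho_\ell^{(a-1)q-2}\le h_\ell\delta_\ell^q .
\]
Since $\delta_\ell$ is non-decreasing, $(Z_\ell/\delta_\ell)^q+C_q'(1-\tau_\ell)$ is a non-negative supermartingale. The maximal inequality gives $\p(\max_\ell|Z_\ell|/\delta_\ell>\lambda)\le C_q'\lambda^{-q}$ for all $\lambda>0$. As $q$ can be arbitrarily large, the lemma follows.
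\end{proof}

\begin{Lem}\label{Lem_err}
There is a tame $\Lambda\ge1$ such that, for all $\ell<N$ and $t\in[\tau_\ell,\tau_{\ell+1}]$,
\begin{align}\label{err}
|X(t)-Y(t)|\le\Lambda\delta_\ell,\qquad|X(t)-Y_\ell|\le\Lambda(\delta_\ell+h_\ell^\gamma).
\end{align}
\end{Lem}
\begin{proof}
The argument is pathwise. Let $\Lambda_0\ge1$ be a tame bound for the variables in Lemmas \ref{Lem_rough} and \ref{Lem_corr}. Let $c_0\le1/2$ be a positive constant, chosen below. The indices $\ell<N$ with $\Lambda_0^3\delta_\ell^{1-\kappa}\le c_0$ form an initial segment $\{0,\dots,\ell_0-1\}$, possibly empty. We call a step \emph{good} if it is regular and $\ell<\ell_0$. We stop the correctors at $\tau_{\ell_0}$, so that they move only on good steps. On step $\ell$ define
\[
\zeta:=z_0+\sum_\alpha k(\alpha)z_\alpha\alpha,\qquad
\frac1{y_\alpha(t)}:=\frac1{\hat y_{\ell,\alpha}}-\dot z_\alpha(t),\qquad
g(t):=b_\ell-\dot z_0(t).
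\]
We shall see that the expression defining $1/y_\alpha$ is positive. By \eqref{dY}, the path $Y$ then has the form required in Lemma \ref{Lem_stab}. We show that \eqref{pert} holds on step $\ell$ with $\eta$ equal to a tame multiple of $\delta_\ell$.

\emph{Steps that are not good.} Here $y_\alpha=\hat y_{\ell,\alpha}$, $g=b_\ell$, and $\zeta$ is constant. The last two quantities in \eqref{pert} are at most $\Lambda_0h_\ell^\gamma$. If the step is not regular, then $h_\ell^\gamma\le\delta_\ell$ by \eqref{nonreg}. If $\ell\ge\ell_0$, then $h_\ell^\gamma\le1\le(\Lambda_0^3/c_0)^{1/(1-\kappa)}\delta_\ell$.

\emph{Good steps.} By \eqref{reg},
\begin{align}\label{small}
\omega_\ell\le c_0\rho_\ell,\qquad\Lambda_0^3\delta_\ell\le c_0\rho_\ell .
\end{align}
Write $y=\ip{\alpha}{Y_\ell}\ge\rho_\ell$, $u=\ip{\alpha}{\beta_\ell(t)}$ and $u_1=\theta\ip{\alpha}{\Delta B_\ell}$. Then $|u|\le y/2$ and $|u_1|\le y/2$. Lemma \ref{Lem_step} gives $\hat y_{\ell,\alpha}=\ip{\alpha}{Y_{\ell+\theta}}\ge y/2$. Enlarging $\Lambda_0$ at the outset, we may also assume $\max_\ell|b_\ell|\le\Lambda_0$, by the bound on $\max_\ell|Y_\ell|$ in the proof of Lemma \ref{Lem_rough}. The drift in \eqref{dY} is thus at most $C\Lambda_0/\rho_\ell$, and \eqref{all} yields
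\begin{align}\label{drift}
|Y(t)-Y_\ell-\beta_\ell(t)|\le C\Lambda_0\delta_\ell,\qquad|\hat y_{\ell,\alpha}-y-u_1|\le C\Lambda_0\delta_\ell .
\end{align}
By \eqref{Taylor},
\[
\frac1{y_\alpha(t)}-\frac1{y+u}
=\Big(\frac1{\hat y_{\ell,\alpha}}-\frac1{y+u_1}\Big)+\frac{z_\alpha(\tau_\ell)}{y^2}+\frac{u^3}{y^3(y+u)}-\frac{u_1^3}{y^3(y+u_1)} .
\]
By \eqref{all}, both $|u|^3$ and $|u_1|^3$ are at most $\Lambda_0^3h_\ell^{3\gamma}\le\Lambda_0^3\delta_\ell y^2$. Together with \eqref{drift} and \eqref{small}, this gives
\[
\Big|\frac1{y_\alpha(t)}-\frac1{y+u}\Big|\le\frac{C_1\Lambda_0^3\delta_\ell}{y^2}\le\frac{C_1c_0}y,
\]
where $C_1$ does not depend on $c_0$. Choose $c_0$ with $C_1c_0\le1/3$. Since $1/(y+u)\ge2/(3y)$, we get $1/y_\alpha(t)\ge1/(3y)>0$. It follows that $|y_\alpha(t)-y-u|\le\frac92C_1\Lambda_0^3\delta_\ell$. By \eqref{drift},
\[
|y_\alpha(t)-\ip{\alpha}{Y(t)}|\le C\Lambda_0^3\delta_\ell .
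\]
Next, $g(t)=b(t,Y_\ell+\beta_\ell(t))+z_0(\tau_\ell)$, so \eqref{drift} gives $|g(t)-b(t,Y(t))|\le C\Lambda_0\delta_\ell$. Finally, $|\varphi_y|\le1/y$ on $[-y/2,y/2]$. Hence
\[
|z_\alpha(t)|\le|z_\alpha(\tau_\ell)|+2h_\ell/y\le3\Lambda_0\delta_\ell,\qquad
|z_0(t)|\le|z_0(\tau_\ell)|+Ch_\ell\omega_\ell\le C\Lambda_0\delta_\ell .
\]
Since $\delta_\ell$ is non-decreasing, the bound $|\zeta|\le C\Lambda_0\delta_\ell$ carries over to the steps on which $\zeta$ is constant.

For the same reason, \eqref{pert} holds on the whole of $[0,\tau_{\ell+1}]$ with $\eta=\Lambda_1\delta_\ell$, where $\Lambda_1$ is tame and does not depend on $\ell$. Lemma \ref{Lem_stab} gives the first inequality in \eqref{err}. The second follows from $|Y(t)-Y_\ell|\le\Lambda_0h_\ell^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_1}]
By \eqref{err}, it remains to show that $n\delta_{N-1}$ is tame. From \eqref{err} and \eqref{all} we get $\rho(X(t))\le3\Lambda\rho_\ell$ on step $\ell$. If $\ell\le N-2$, then $\tau_{\ell+1}<1$. This forces $h_\ell=\delta_\ell\rho_\ell^a$ and $\delta_\ell<1$. Therefore
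\[
\sum_{\ell=0}^{N-2}\frac n{(n-\ell)^2}=\sum_{\ell=0}^{N-2}\frac{h_\ell}{\rho_\ell^a}\le(3\Lambda)^a\int_0^1\rho(X(t))^{-a}\rd t=:A,
\]
and $A$ is tame by Lemma \ref{Lem_inv}. Since $i^{-2}\ge i^{-1}-(i+1)^{-1}$, the left-hand side is at least $n/(n-N+2)-1$. Also $n-N+2\le2(n-N+1)$. Consequently
\begin{align}\label{count}
n\delta_{N-1}\le\Big(\frac n{n-N+1}\Big)^2\le4(1+A)^2 .
\end{align}
Thus $n\|X-Y\|\le4\Lambda(1+A)^2$, which is tame.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main_2}}

We first find perturbations of $B$ that move $X(1)$, and then choose one that the method cannot detect.

Fix $\alpha\in R_+$. Choose a closed ball $V\subset\weyl$, with centre $x_*$ and radius $2r$, so close to the origin that $k(\alpha)/\ip{\alpha}{x}^2\ge K+2$ on $V$. Let $L$ be a Lipschitz constant in space of $F:=f+b$ on $V$. Choose $t_0\in(0,1)$ with $(1-t_0)L^2\exp(L)\le1$, and put
\[
\Omega_0:=\{|X(t)-x_*|<r\text{ for all }t\in[t_0,1]\},\qquad p_0:=\p(\Omega_0).
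\]
Along the path $x(0)+\sqrt{(t/t_0)\wedge1}\,(x_*-x(0))$ the function $1/\rho$ is integrable. So this path is a solution driven by some $w\in\mathcal C$. By \eqref{Lip} and the full support of Wiener measure, $p_0>0$.

Let $\psi\ge0$ be continuous and piecewise linear, and let it vanish on $[0,t_0]$ and at $1$. Put $X':=\Gamma(B+\psi\alpha)$, which is almost surely a solution driven by $B+\psi\alpha$. By \eqref{Lip} there is $c_1>0$ with the following property: if $\|\psi\|\le c_1$, then on $\Omega_0$ both $X'$ and $X+\psi\alpha$ stay in $V$ during $[t_0,1]$.

In this situation $e:=X'-X-\psi\alpha$ vanishes up to time $t_0$, and afterwards $|\dot e|\le L(|e|+\psi)$. Hence $\|e\|\le L\exp(L)\int_0^1\psi\rd t$. Moreover,
\[
\ip{\alpha}{f(X+\psi\alpha)-f(X)}=-\psi\sum_{\alpha'\in R_+}\frac{k(\alpha')\ip{\alpha}{\alpha'}^2}{\ip{\alpha'}{X}\ip{\alpha'}{X+\psi\alpha}}\le-(K+2)\psi .
\]
Thus $\ip{\alpha}{\dot e}=\ip{\alpha}{F(t,X')-F(t,X)}\le L|e|-2\psi$. Integrating over $[t_0,1]$ gives
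\begin{align}\label{sep}
|X'(1)-X(1)|\ge\int_0^1\psi\rd t\qquad\text{a.s. on }\Omega_0 .
\end{align}

Now take a method with $\e[M]\le n$. Let $m=m_0n$, where $m_0\ge2/p_0$ is an integer. Then $\p(\Omega_0\cap\{M\le m\})\ge p_0/2$. Divide $[t_0,1]$ into $2m$ open cells of length $h=(1-t_0)/(2m)$. For a set $J$ of $m$ cells, let $\psi_J$ be the sum of the tent functions over these cells with slopes $\pm(mh)^{-1/2}$. Then
\[
\int_0^1\dot\psi_J^2\rd t=1,\qquad
\int_0^1\psi_J\rd t=\frac h4\sqrt{mh}=:2\varepsilon,\qquad
\|\psi_J\|=\frac h{2\sqrt{mh}} .
\]
As $mh=(1-t_0)/2$, we can fix $m_0$ so large that $\|\psi_J\|\le c_1$ for all $n$. Then $\varepsilon=c/n$.

Let $A_J$ be the event that $M\le m$ and that $J$ consists of the first $m$ cells containing no evaluation time. These events partition $\{M\le m\}$. On $A_J$, adding any multiple of $\psi_J\alpha$ to $B$ changes none of the observations. So $A_J$, and the output on $A_J$, are invariant under these shifts. In particular $A_J$ is determined by the auxiliary variable and $B-Z_J\psi_J\alpha$, where $Z_J:=\int_0^1\dot\psi_J\rd\ip{\alpha}{B}$. Hence $A_J$ is independent of the standard normal variable $Z_J$.

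Let $S:=\{|X(1)-\widehat X|\ge\varepsilon\}$. By \eqref{sep}, on $\Omega_0\cap A_J$ the event $S\cap A_J$ occurs for at least one of the inputs $B$ and $B+\psi_J\alpha$. The Cameron--Martin formula, the Cauchy--Schwarz inequality and independence give
\[
\p(\Omega_0\cap A_J)\le\p(S\cap A_J)+\e\big[\1_{S\cap A_J}\exp(Z_J-\tfrac12)\big]\le3\,\p(S\cap A_J)^{1/2}\,\p(A_J)^{1/2}.
\]
Summing over $J$ gives $p_0/2\le3\,\p(S)^{1/2}$, which proves the theorem. \qed

\subsubsection*{Proof of Theorem \ref{main_3}}

Consider a method whose evaluation times include $1$. These times cut $(0,1)$ into open intervals $I$. Let $\mathscr H$ be generated by the observations and the auxiliary variable. Given $\mathscr H$, the difference between $B$ and its linear interpolation consists of independent Brownian bridges on the intervals $I$. This standard fact follows by induction on the number of observations.

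Let $g_I(s,t)$ be the covariance of a scalar bridge on $I=(u,u')$. It satisfies $0\le g_I\le|I|/4$. Put
\[
\psi_I(t):=\int_Ig_I(s,t)\rd s=\frac{(t-u)(u'-t)}2,\qquad
Q_I:=\int_I\int_Ig_I(s,t)\ip{\mu(\mathrm ds)}{\mu(\mathrm dt)},
\]
where matrices are paired by the Frobenius inner product. We have $\psi_I\le|I|^2/8$ and $\int_I\psi_I\rd t=\int_I\dot\psi_I^2\rd t=|I|^3/12$.

A Lipschitz functional $F$ of a Gaussian process satisfies $|\e[\nabla F]|^2\le\mathrm{Var}(F)\le\e[|\nabla F|^2]$, where the gradient and its norm are taken in the Cameron--Martin space. Both inequalities follow from the Hermite expansion; see also \cite{HP}. We apply them to the coordinates of $X(1)$, conditionally on $\mathscr H$. In the lower bound we keep only the orthogonal directions given by the $\psi_I$ times the coordinate vectors. By \eqref{mu}, this yields
\begin{align}\label{var}
\e\Big[\sum_I\frac{12}{|I|^3}\Big|\e\Big[\int_I\psi_I\rd\mu\,\Big|\,\mathscr H\Big]\Big|^2\Big]
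\le\e\big[|X(1)-\e[X(1)|\mathscr H]|^2\big]\le\e\Big[\sum_IQ_I\Big].
\end{align}

We call a process \emph{simple} if, for some $m$, it is constant on each dyadic interval of level $m$ and is a bounded Borel function of $(B(j2^{-m}))_{j\le2^m}$. The sets with simple indicator form an algebra that generates the Borel sets of $\mathcal C\times[0,1)$. In particular, simple processes are dense in $L^1(\p\otimes\mathrm dt)$.

\medskip
\emph{Lower bounds.} For each $n$ take a method with $\e[M]\le n$, and let $\epsilon_n$ be its $L^2$-error. Add evaluations at the dyadic points of level $\lfloor\frac12\log_2n\rfloor$, and let $\mathscr H$ and $I$ refer to the enlarged method. There are at most $M+\sqrt n$ intervals, and $\epsilon_n^2$ is at least the middle term of \eqref{var}. For a random measure $\nu$ and $t\in I$ put
\[
h(t):=|I|,\qquad T_n\nu(t):=\frac{12}{|I|^3}\,\e\Big[\int_I\psi_I\rd\nu\,\Big|\,\mathscr H\Big].
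\]
Then $\e\int_0^1|T_n\nu|\rd t\le\frac32\e[|\nu|((0,1))]$. If $S$ is simple and $n$ is large, then $T_n(S\rd t)=S$, and $T_n(S\nu)=S\,T_n\nu$ for scalar $S$.

We claim that $T_n\mu\to G$ in $\p\otimes\mathrm dt$-measure. The measure $\mu^s:=\mu-G\rd t$ is carried by the complement of $O$, which is Lebesgue null. So, given $\varepsilon>0$, there is a simple process $\chi$ with values in $\{0,1\}$ such that
\[
\e\int_0^1(1-\chi)\rd t<\varepsilon,\qquad\e\int\chi\rd|\mu^s|<\varepsilon .
\]
There is also a simple $S$ with $\e\int_0^1|G-S|\rd t<\varepsilon$. For large $n$,
\[
\chi\,(T_n\mu-G)=T_n(\chi\mu^s)+\chi\,T_n((G-S)\rd t)+\chi\,(S-G).
\]
The right-hand side has $L^1$-norm at most $4\varepsilon$. This proves the claim.

Put $\Theta_n:=\int_0^1|T_n\mu|^{2/3}\rd t$. By \eqref{var} and H\"older's inequality,
\[
12\epsilon_n^2\ge\e\int_0^1h^2|T_n\mu|^2\rd t,\qquad
\Theta_n\le\Big(\int_0^1h^2|T_n\mu|^2\rd t\Big)^{1/3}\Big(\int_0^1\frac{\mathrm dt}h\Big)^{2/3}.
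\]
Here $\int_0^1\mathrm dt/h$ is the number of intervals. Hence $12(n+\sqrt n)^2\epsilon_n^2$ is at least $\e[\Theta_n]^3$, by H\"older's inequality once more. If $M\le n$, it is at least $\e[\Theta_n^3]$. Fatou's lemma, along subsequences on which $T_n\mu\to G$ a.e., gives both lower bounds.

\medskip
\emph{Upper bounds.} Fix $\varepsilon,r\in(0,1)$ and a simple scalar process $q$ that is bounded away from $0$. We evaluate $B$ at the following times, and return $\e[X(1)|\mathscr H]$.
\begin{itemize}
\item We use the dyadic points that determine $q$. We then divide each of the dyadic intervals $I'$ into $\lceil nq|I'|\rceil$ equal parts.
\item We use all evaluation times of the scheme of Theorem \ref{main_1}(b), run with $\lceil\varepsilon n\rceil$ in place of $n$.
\end{itemize}
For large $n$ we have $M\le n\int_0^1q\rd t+3\varepsilon n$. Each interval $I$ lies in one step of the scheme, and $|I|\le1/(nq(t))$ for $t\in I$. Call $I$ \emph{far} if $\rho(X)\ge r$ on $I$, and \emph{near} otherwise. Put $G_r:=G\1_{\{\rho(X)\ge r\}}$, which is bounded by Lemma \ref{Lem_G}.

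On a far interval, $2\ip{G(s)}{G(t)}\le|G(s)|^2+|G(t)|^2$ gives $Q_I\le\int_I\psi_I|G_r|^2\rd t$. The function equal to $12\psi_I/|I|^2$ on each $I$ is bounded by $3/2$ and has mean one on each $I$. As the mesh tends to $0$, it converges weakly$^*$ to $1$. By bounded convergence,
\begin{align}\label{far}
\limsup_{n\to\infty}n^2\,\e\Big[\sum_{I\text{ far}}Q_I\Big]\le\frac1{12}\,\e\int_0^1q^{-2}|G_r|^2\rd t .
\end{align}

For the near intervals we use $Q_I\le|I|\,|\mu|(I)^2$. With \eqref{mu} this gives
\[
\sum_{I\text{ near}}Q_I\le C\max_{I\text{ near}}|I|\,|\mu|(I).
\]
Let $I$ be near and contained in step $\ell$, and let $\Lambda$ be as in Lemma \ref{Lem_err}. There are three cases.
\begin{itemize}
\item Suppose the step is regular and $\Lambda\delta_\ell^{1-\kappa}\le1/4$. By \eqref{err} and \eqref{reg}, $\rho(X)\ge\rho_\ell/2$ on the step. Hence $\rho_\ell<2r$, and Lemma \ref{Lem_G} gives $|I|\,|\mu|(I)\le Ch_\ell^2/\rho_\ell^2\le C\delta_\ell^2r^{2a-2}$.
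\item Suppose the step is not regular. By \eqref{nonreg}, $|I|\,|\mu|(I)\le Ch_\ell\le C\delta_\ell^{1/\gamma}$, and $1/\gamma>2$.
\item Suppose $\Lambda\delta_\ell^{1-\kappa}>1/4$. Then $|I|\,|\mu|(I)\le C\le C(4\Lambda)^{3/(1-\kappa)}\delta_\ell^3$.
\end{itemize}
By \eqref{count}, $\lceil\varepsilon n\rceil\max_{\ell<N}\delta_\ell$ is tame. Therefore
\begin{align}\label{near}
\limsup_{n\to\infty}n^2\,\e\Big[\sum_{I\text{ near}}Q_I\Big]\le C\varepsilon^{-2}r^{2a-2},
\end{align}
where $C$ does not depend on $\varepsilon$, $r$ or $q$.

Let $\phi:=\varepsilon+|G_r|^{2/3}$, so that $\int_0^1\phi\rd t\le\Theta+\varepsilon$ and $\int_0^1\phi^{-2}|G_r|^2\rd t\le\Theta$. Approximate $\phi$ in $L^1$ by uniformly bounded simple processes $S\ge\varepsilon$. The choice $q=S/\int_0^1S\rd t$ gives $M\le(1+3\varepsilon)n$. We combine \eqref{var}, \eqref{far} and \eqref{near}, and let $S\to\phi$:
\[
\limsup_{n\to\infty}n^2\mathcal E_n^2\le(1+3\varepsilon)^2\Big\{\frac{\e[(\Theta+\varepsilon)^2\Theta]}{12}+C\varepsilon^{-2}r^{2a-2}\Big\}.
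\]
The choice $q=S/\e\int_0^1S\rd t$ gives $\e[M]\le(1+3\varepsilon)n$. It yields the same bound for $\overline{\mathcal E}_n$, with $\e[\Theta+\varepsilon]^2\,\e[\Theta]$ in the numerator. Letting $r\to0$ and then $\varepsilon\to0$ proves both upper bounds.

The limits are finite because $\Theta$ is bounded, and they are positive by Theorem \ref{main_2}. \qed

\end{document}
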